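# Generic direct summands from two exact sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Gruber's theorems on generic direct summands of tensor products, for simple algebraic groups and for quantum groups at roots of unity. The multiplicities in a minimal tilting complex are dimensions of cohomology groups. One long exact sequence then gives the theorem for Weyl modules, and a second deduces the theorem for simple modules from the same computation. The Steinberg-type theorem follows from subadditivity of good filtration dimension. We also weaken its hypothesis in the quantum case.

## 1. Introduction

### Setting

We work in the setting of [G2, G3]. In the *modular case*, $G$ is a simply connected simple algebraic group over an algebraically closed field $k$ of characteristic $\ell$. In the *quantum case*, $k=\mathbb C$ and $G=U_\zeta(\mathfrak g)$ is Lusztig's quantum group at a primitive $\ell$-th root of unity, with $\ell$ odd and prime to $3$ in type $\mathrm G_2$. Throughout, $\ell$ is at least the Coxeter number $h$. Modules are finite-dimensional, and of type 1 in the quantum case. We write $G_1$ for the first Frobenius kernel or the small quantum group.

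Let $X\supset X^+\supset X_1$ be the sets of all, dominant and $\ell$-restricted weights. For $\nu\in X^+$, let $L(\nu)$, $\Delta(\nu)$ and $T(\nu)$ be the simple, Weyl and indecomposable tilting modules of highest weight $\nu$. Let $C$ be the set of weights in the open fundamental alcove, and $\overline C$ the set of weights in its closure.

The affine Weyl group $W$ and the extended affine Weyl group $W_{\rm ext}=W\rtimes\Omega$ act by the $\ell$-dilated dot action. Here $\Omega$ is the stabiliser of the fundamental alcove. For $\gamma\in X$, the element $t_\gamma\in W_{\rm ext}$ acts as translation by $\ell\gamma$. The subsets $W^+$ and $W_{\rm ext}^+$ consist of the elements $x$ with $x\cdot0\in X^+$. The length of such an element is
$$|x|=\sum_{\beta>0}\left\lfloor (x\cdot0+\rho,\beta^\vee)/\ell\right\rfloor. \tag{1}$$

As in any highest weight category, the natural functor $K^b(\operatorname{Tilt}G)\to D^b(\operatorname{Rep}G)$ is a triangulated equivalence [R, Proposition A.7.17]. A *tilting complex for $M$* is a bounded complex of tilting modules isomorphic to $M$ in the derived category. Every $M$ has a *minimal* one, $T^\bullet_{\min}(M)$, in which no component of a differential between indecomposable summands is an isomorphism.

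A tilting module is *negligible* if it has no summand $T(\nu)$ with $\nu\in C$. A module $M$ is *singular* if all terms of $T^\bullet_{\min}(M)$ are negligible, and *regular* otherwise. Its *good filtration dimension* $\operatorname{gfd}M$ is the largest $i$ with $T^i_{\min}(M)\ne0$, and $\operatorname{gfd}0=-\infty$. The remark in §3 checks that this agrees with the usual definition.

### The theorems

"Exactly one summand" means exactly one term of a Krull–Schmidt decomposition. Let $x,y\in W^+_{\rm ext}$.

**Theorem A.** *The module $\Delta(x\cdot0)\otimes\Delta(y\cdot0)$ has exactly one regular indecomposable summand.*

**Theorem B.** *The module $L(x\cdot0)\otimes L(y\cdot0)$ has good filtration dimension $|x|+|y|$. It has exactly one regular indecomposable summand $G(x,y)$ of that good filtration dimension.*

Let $\overline L(\lambda)$ denote $L(\lambda)$ in the modular case, and the simple $\mathfrak g$-module of highest weight $\lambda$ in the quantum case. Let $M(\lambda,\mu)$ be the indecomposable summand of $\overline L(\lambda)\otimes\overline L(\mu)$ containing the weight $\lambda+\mu$. In the quantum case it is $\overline L(\lambda+\mu)$. Write $N^{[1]}$ for the Frobenius twist of $N$.

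**Theorem C.** *Write $x\cdot0=x_0\cdot0+\ell\lambda$ and $y\cdot0=y_0\cdot0+\ell\mu$, where $x_0,y_0\in W_{\rm ext}^+$, the weights $x_0\cdot0$ and $y_0\cdot0$ lie in $X_1$, and $\lambda,\mu\in X^+$. Then $G(x,y)$ is a summand of $G(x_0,y_0)\otimes M(\lambda,\mu)^{[1]}$. The two modules are isomorphic if $G(x_0,y_0)$ is indecomposable over $G_1$.*

### Previous work

These theorems are due to Gruber [G3, Theorems 3.1, 3.7, 4.7 and 4.11]. In the quantum case, he proves the last assertion of Theorem C under the stronger hypothesis that the $G_1$-socle is simple. He describes the minimal complexes of the two factors, tensors them, and shows that the last term survives minimisation. Besides classical results, his proofs use:

1. a structure theorem for the minimal complexes of Weyl modules [G2, Proposition 2.4];
2. a structure theorem for those of simple modules, including negligibility of the penultimate term [G2, Proposition 2.5];
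3. a non-cancellation criterion [G1, Corollary 2.8];
4. a translation principle for tensor products, to pass from $W$ to $W_{\rm ext}$ [G2, Theorem 3.14 and Lemma 3.15];
5. for Theorem C, the notion of strong regularity and its behaviour under tensor products and Frobenius twists [G2, Lemma 4.3], [G3, Proposition 4.9].

The only other approach I know comes from Baine, Fell, Romanov, Sherman and Williamson [BFRSW]. In the modular case with $\ell>h$, they construct a monoidal, homological functor by restricting to an infinitesimal subgroup of a principal $SL_2$. They compute it on Weyl modules, relate it to minimal complexes, and prove that it kills exactly the singular modules. These results imply Theorem A in that range. Their functor kills negligible tilting modules, so it does not by itself measure the good filtration dimension in Theorem B.

### What is new

We prove all three theorems from the classical facts in §2. A single short induction, carried out on the tensor product itself, replaces item 1 and proves Theorem A. Items 2–5 are not needed.

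The main observation is that the kernel of
$$\Delta(x\cdot0)\otimes\Delta(y\cdot0)\longrightarrow L(x\cdot0)\otimes L(y\cdot0)$$
has good filtration dimension less than $|x|+|y|$. The two minimal complexes therefore have the same last term, and simple modules require no separate structure theory.

We also prove the quantum analogue of Donkin's indecomposability criterion (Lemma 5), which is left open in [G3, before Lemma 4.4]. This gives the stronger quantum form of Theorem C stated above.

The tools are familiar. Lemma 1 imitates the computation of Betti numbers by Tor, and its functors are examples of Bondarko's pure functors [B]. Induction by wall-crossing is standard; compare Parker's computation of the good filtration dimension of Weyl modules [Pk].

## 2. Classical facts

We freely use exactness of $\otimes$ and the isomorphism $M\otimes N\cong N\otimes M$. For the quantum versions of (F2)–(F4), see [J, II.H], [APW] and [A].

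**(F1) Tilting modules.** A tensor product of tilting modules is tilting [M, Pd]. It is negligible if one factor is negligible [GM, AP].

**(F2) Linkage** [J, II.6.6, II.6.13, II.7.3]. We have $\operatorname{Rep}G=\bigoplus_{\sigma\in\overline C}\operatorname{Rep}_\sigma$, where the simple modules in $\operatorname{Rep}_\sigma$ have highest weights in $W\cdot\sigma$. Write $\operatorname{pr}_\sigma$ for the projections.

For $\lambda\in C$ and $x\in W^+$, every composition factor of $\operatorname{rad}\Delta(x\cdot\lambda)$ has the form $L(z\cdot\lambda)$ with $z\in W^+$ and $|z|<|x|$. In particular, $L(\lambda)=\Delta(\lambda)=T(\lambda)$.

**(F3) Translation** [J, II.6.3, II.7.6, II.7.11, II.7.19]. For $\lambda,\sigma\in\overline C$, the translation functor $\operatorname{Rep}_\lambda\to\operatorname{Rep}_\sigma$ is $\theta_\lambda^\sigma=\operatorname{pr}_\sigma(T(\eta)\otimes-)$. Here $\eta$ is the dominant conjugate of $\sigma-\lambda$ under the finite Weyl group. If $\lambda,\sigma\in C$, then $\theta_\lambda^\sigma L(\lambda)\cong L(\sigma)$.

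Let $\lambda\in C$ and $e\ne x\in W^+$, and choose a simple reflection $s$ with $|xs|=|x|-1$. Then $xs\in W^+$, there is a weight $\sigma\in\overline C\setminus C$ with stabiliser $\{e,s\}$, and there is an exact sequence
$$0\to\Delta(x\cdot\lambda)\to\theta_\sigma^\lambda\theta_\lambda^\sigma\Delta(xs\cdot\lambda)\to\Delta(xs\cdot\lambda)\to0. \tag{2}$$

**(F4) The Steinberg–Lusztig theorem** [J, II.3.16]. For $\mu\in X_1$ and $\gamma\in X^+$, we have $L(\mu+\ell\gamma)\cong L(\mu)\otimes\overline L(\gamma)^{[1]}$.

## 3. Multiplicities as cohomology

Write $[T:T(\nu)]$ for the multiplicity of $T(\nu)$ as a summand of $T$.

**Lemma 1.** *For each $\nu\in X^+$ there are additive functors $H^i_\nu$, $i\in\mathbb Z$, from modules to vector spaces, taking short exact sequences to long exact sequences. For every tilting complex $P^\bullet$ for $M$,*
$$\dim H^i_\nu(M)\le[P^i:T(\nu)],$$
*with equality if $P^\bullet$ is minimal.*

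*Proof.* For a tilting module $T$, put
$$m_\nu(T)=\operatorname{Hom}_G(T(\nu),T)\big/\{\text{maps that are not split injective}\}.$$
Since $\operatorname{End}_G T(\nu)$ is local with residue field $k$, this is a vector space of dimension $[T:T(\nu)]$. It is an additive functor of $T$, so it preserves homotopies and mapping cones. Thus $H^i_\nu(M)=H^i(m_\nu(P^\bullet))$ defines a cohomological functor on $D^b(\operatorname{Rep}G)\simeq K^b(\operatorname{Tilt}G)$. The inequality is immediate. If $P^\bullet$ is minimal, the differentials of $m_\nu(P^\bullet)$ are zero. ∎

We record four consequences, writing $H^*_\nu=\bigoplus_iH^i_\nu$.

**(a)** A module $M$ is singular if and only if $H^*_\nu(M)=0$ for all $\nu\in C$. Also, $\operatorname{gfd}M\le n$ if and only if $H^i_\nu(M)=0$ for all $i>n$ and all $\nu$. Both properties pass to summands.

**(b)** If $H^i_\nu$ vanishes on the factors of a filtration of $M$, then it vanishes on $M$, by the long exact sequence.

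**(c)** If $M\in\operatorname{Rep}_\sigma$, then $H^*_\nu(M)=0$ for $\nu\notin W\cdot\sigma$. To see this, apply $\operatorname{pr}_\sigma$ to a tilting complex for $M$. In particular, $M$ is singular if $\sigma\notin C$.

**(d)** We have $\operatorname{gfd}(M\otimes N)\le\operatorname{gfd}M+\operatorname{gfd}N$, and $M\otimes N$ is singular if either factor is. Both follow from (F1), since $T^\bullet_{\min}(M)\otimes T^\bullet_{\min}(N)$ is a tilting complex for $M\otimes N$.

*Remark.* The usual definition of $\operatorname{gfd}M$ is the largest $i$ such that $\operatorname{Ext}^i_G(\Delta(\nu),M)\neq0$ for some $\nu$. The two definitions agree [G1, Lemma 2.15], for the following reason. Let $P^\bullet=T^\bullet_{\min}(M)$ end in degree $n$. The complex $\operatorname{Hom}_G(\Delta(\nu),P^\bullet)$ computes these Ext groups, so they vanish for $i>n$. If $T(\nu)$ is a summand of $P^n$, the inclusion $\Delta(\nu)\subset T(\nu)\subset P^n$ does not lift to $P^{n-1}$. Indeed, a lift would extend to $T(\nu)$, because $T(\nu)/\Delta(\nu)$ has a Weyl filtration. The composite $T(\nu)\to P^{n-1}\to T(\nu)$ would then fix $\Delta(\nu)$ and so be invertible, contradicting minimality.

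## 4. The two exact sequences

For $\lambda,\mu\in C$ and $x,y\in W^+$, put $d=|x|+|y|$ and
$$D_{x,y}=\Delta(x\cdot\lambda)\otimes\Delta(y\cdot\mu),\qquad S_{x,y}=L(x\cdot\lambda)\otimes L(y\cdot\mu).$$
For $\nu\in X^+$, put $c_\nu=[T(\lambda)\otimes T(\mu):T(\nu)]$.

**Proposition 2.**

1. *For $\nu\in C$, the space $H^*_\nu(D_{x,y})$ is concentrated in degree $d$ and has dimension $c_\nu$.*
2. *We have $\operatorname{gfd}D_{x,y}\le d$, and $\dim H^d_\nu(D_{x,y})\le c_\nu$ for all $\nu\in X^+$.*

*Proof.* Induct on $d$. If $d=0$, then $D_{x,y}=T(\lambda)\otimes T(\mu)$ is its own minimal complex, and both claims hold.

If $d>0$, we may assume by symmetry that $x\ne e$. Tensoring (2) with $\Delta(y\cdot\mu)$ gives
$$0\to D_{x,y}\to E\to D_{xs,y}\to0.$$
The module $E$ is a summand of a tensor product with the factor $\theta_\lambda^\sigma\Delta(xs\cdot\lambda)\in\operatorname{Rep}_\sigma$. Hence $E$ is singular, by (c) and (d). It is also a summand of $T\otimes D_{xs,y}$ for a tilting module $T$. Hence $\operatorname{gfd}E\le d-1$, by (d) and induction.

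In the exact sequence
$$H^{i-1}_\nu(E)\to H^{i-1}_\nu(D_{xs,y})\to H^i_\nu(D_{x,y})\to H^i_\nu(E),$$
the middle map is therefore bijective when $\nu\in C$, and surjective when $i\ge d$. These two facts give the two claims by induction. ∎

**Proposition 3.**

1. *We have $H^i_\nu(S_{x,y})\cong H^i_\nu(D_{x,y})$ for all $i\ge d$ and all $\nu\in X^+$. In particular, $\operatorname{gfd}S_{x,y}\le d$.*
2. *If $\nu\in C$ and $c_\nu=0$, then $H^*_\nu(S_{x,y})=0$.*

*Proof.* Induct on $d$, using the natural sequence
$$0\to K\to D_{x,y}\to S_{x,y}\to0.$$
The kernel $K$ has the submodule $(\operatorname{rad}\Delta(x\cdot\lambda))\otimes\Delta(y\cdot\mu)$, with quotient $L(x\cdot\lambda)\otimes\operatorname{rad}\Delta(y\cdot\mu)$. By (F2), it is filtered by modules $S_{z,w}$ with $|z|+|w|<d$. In particular, $K=0$ if $d=0$.

By induction and (b), $H^i_\nu(K)=0$ for all $i\ge d$. The first claim now follows from the exact sequence
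$$H^i_\nu(K)\to H^i_\nu(D_{x,y})\to H^i_\nu(S_{x,y})\to H^{i+1}_\nu(K).$$
For the second claim, $H^*_\nu(K)=0$ by induction and (b), and $H^*_\nu(D_{x,y})=0$ by Proposition 2. The same sequence gives $H^*_\nu(S_{x,y})=0$. ∎

**Proof of Theorems A and B for $x,y\in W^+$.** Take $\lambda=\mu=0$. Then $c_0=1$ and all other $c_\nu$ vanish.

By Proposition 2, the space $\bigoplus_{\nu\in C}H^*_\nu(D_{x,y})$ is one-dimensional. By additivity, exactly one indecomposable summand of $D_{x,y}$ contributes to it. By (a), this is Theorem A.

By Propositions 2 and 3, $\operatorname{gfd}S_{x,y}\le d$ and
$$\bigoplus_{\nu\in X^+}H^d_\nu(S_{x,y})=H^d_0(S_{x,y})\cong k.$$
So exactly one indecomposable summand of $S_{x,y}$ has good filtration dimension $d$. It is regular because $H^d_0$ does not vanish on it. This is Theorem B. ∎

This proves Theorems A and B as stated in the introduction of [G3]. We next treat $W_{\rm ext}$, which is needed for Theorem C.

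## 5. The extended affine Weyl group

The following property of $\Omega$ is known. For $\nu\in C$ it is derived from the fusion formula in [G2, §1]. It also follows directly from §4.

**Lemma 4.** *Let $\omega\in\Omega$, $\lambda=\omega\cdot0$, $\mu\in C$ and $\kappa=\omega\cdot\mu$. Then $c_\kappa=1$, and $c_\nu=0$ for every other dominant weight $\nu$ in $C\cup W\cdot\kappa$.*

*Proof.* The weight $\kappa-\lambda$ is the image of $\mu$ under the linear part of $\omega$. By (F3),
$$\operatorname{pr}_\kappa(T(\mu)\otimes T(\lambda))=\theta_\lambda^\kappa L(\lambda)\cong T(\kappa).$$
This settles the case $\nu\in W\cdot\kappa$.

Every coset of the root lattice in $X$ contains a dominant weight, so we can choose $\gamma\in X^+$ with $t_\gamma=z\omega$ for some $z\in W$. Then $z\cdot\lambda=\ell\gamma$ is dominant, so $z\in W^+$. Since $C\subset X_1$, (F4) gives
$$S_{z,e}=L(\ell\gamma)\otimes L(\mu)\cong L(\mu+\ell\gamma)=L(z\cdot\kappa)\in\operatorname{Rep}_\kappa.$$
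For $\nu\in C$, Propositions 2 and 3 give $c_\nu=\dim H^{|z|}_\nu(S_{z,e})$. By (c), this is zero unless $\nu=\kappa$. ∎

**Proof of Theorems A and B in general.** Write $x=x'\omega$ and $y=y'\omega'$, with $x',y'\in W^+$ and $\omega,\omega'\in\Omega$. Put $\lambda=\omega\cdot0$, $\mu=\omega'\cdot0$ and $\kappa=\omega\cdot\mu$. The tensor products in question are $D=D_{x',y'}$ and $S=S_{x',y'}$, and $d=|x'|+|y'|=|x|+|y|$.

By Proposition 2 and Lemma 4, the space $\bigoplus_{\nu\in C}H^*_\nu(D)$ is again one-dimensional. This proves Theorem A.

By Proposition 3 and Lemma 4, $H^*_\nu(S)=0$ for $\nu\in C\setminus\{\kappa\}$. By (a) and (c), every regular indecomposable summand of $S$ therefore lies in $\operatorname{Rep}_\kappa$. Propositions 2 and 3 and Lemma 4 also give $\operatorname{gfd}S\le d$ and
$$\bigoplus_{\nu\in X^+\cap W\cdot\kappa}H^d_\nu(S)=H^d_\kappa(S)\cong k.$$
So exactly one indecomposable summand of $S$ in $\operatorname{Rep}_\kappa$ has good filtration dimension $d$. It is regular because $\kappa\in C$. This proves Theorem B. ∎

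## 6. Frobenius twists

**Proof of the first assertion of Theorem C.** Put $n(\gamma)=\sum_{\beta>0}(\gamma,\beta^\vee)$. This function is strictly increasing for the dominance order. Put $d_0=|x_0|+|y_0|$ and $d_1=n(\lambda+\mu)$. By (1), $|x|+|y|=d_0+d_1$. By (F4),
$$L(x\cdot0)\otimes L(y\cdot0)\cong\big(L(x_0\cdot0)\otimes L(y_0\cdot0)\big)\otimes\big(\overline L(\lambda)\otimes\overline L(\mu)\big)^{[1]}.$$
By Krull–Schmidt, $G(x,y)$ is a summand of $V\otimes N^{[1]}$ for some indecomposable summands $V$ of $L(x_0\cdot0)\otimes L(y_0\cdot0)$ and $N$ of $\overline L(\lambda)\otimes\overline L(\mu)$. By (d), $V$ is regular and
$$d_0+d_1\le\operatorname{gfd}V+\operatorname{gfd}N^{[1]}. \tag{3}$$

Theorem B gives $\operatorname{gfd}V\le d_0$. Applied to the pair $(t_\gamma,e)$, it also gives $\operatorname{gfd}L(\ell\gamma)=|t_\gamma|=n(\gamma)$ for $\gamma\in X^+$.

The composition factors of $N^{[1]}$ are of the form $L(\ell\gamma)$ with $\gamma\le\lambda+\mu$, and $\gamma=\lambda+\mu$ occurs only if $N\cong M(\lambda,\mu)$. By (b), $\operatorname{gfd}N^{[1]}\le d_1$, with strict inequality unless $N\cong M(\lambda,\mu)$.

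Thus (3) forces $N\cong M(\lambda,\mu)$ and $\operatorname{gfd}V=d_0$. Since $V$ is regular, $V\cong G(x_0,y_0)$. ∎

The second assertion of Theorem C follows from the first and the next lemma. Its modular case is due to Donkin [D, §2].

**Lemma 5.** *Let $V$ be a $G$-module that is indecomposable over $G_1$. Let $N$ be an indecomposable $G$-module in the modular case, or a simple $\mathfrak g$-module in the quantum case. Then $V\otimes N^{[1]}$ is indecomposable.*

*Proof.* The algebra $A=\operatorname{End}_{G_1}(V)$ is local. Let $\varepsilon:A\to k$ be its residue map. Since $G_1$ acts trivially on $N^{[1]}$, we have an algebra homomorphism with nilpotent kernel
$$\pi=\varepsilon\otimes\mathrm{id}:\ \operatorname{End}_{G_1}(V\otimes N^{[1]})=A\otimes\operatorname{End}_k(N)\longrightarrow\operatorname{End}_k(N).$$
It suffices to show that $\pi(f)$ is a module endomorphism of $N$ whenever $f$ is a $G$-endomorphism. Indeed, if $f$ is idempotent, then $\pi(f)$ is $0$ or $1$. So $f$ or $1-f$ is a nilpotent idempotent, hence zero.

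*Modular case.* Since $G_1$ is normal, conjugation by $g\in G(k)$ is an algebra automorphism of $A$, and so preserves $\varepsilon$. Hence $\pi$ commutes with conjugation by $g$. It follows that $\pi(f)\in\operatorname{End}_G(N^{[1]})=\operatorname{End}_G(N)$.

*Quantum case.* For $a\in A$, the element $a-\varepsilon(a)$ is nilpotent, so $\varepsilon(a)=\operatorname{tr}(a)/\dim V$. Thus $\pi$ is the restriction of $(\dim V)^{-1}\operatorname{tr}_V$, where
$$\operatorname{tr}_V=\operatorname{tr}\otimes\mathrm{id}:\operatorname{End}_k(V)\otimes\operatorname{End}_k(N)\to\operatorname{End}_k(N)$$
is the ordinary partial trace.

Let $e_i,f_i$ be the Chevalley generators of $\mathfrak g$. On $N^{[1]}$, the divided power $E_i^{(r)}$ acts as zero for $0<r<\ell$, and as $e_i$ for $r=\ell$. Also, $K_i^\ell$ acts as the identity on modules of type 1. By the coproduct formula, $E_i^{(\ell)}$ therefore acts on $V\otimes N^{[1]}$ as $E_i^{(\ell)}\otimes1+1\otimes e_i$. The partial trace kills commutators with operators of the form $u\otimes1$, so
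$$0=\operatorname{tr}_V\big[E_i^{(\ell)}\otimes1+1\otimes e_i,\ f\big]=[e_i,\operatorname{tr}_Vf].$$
The same argument applies to $F_i^{(\ell)}$ and $f_i$. Hence $\pi(f)$ commutes with $\mathfrak g$. ∎
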